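# THE BEST CONSTANT IN THE GAUSSIAN TAIL CRITERION FOR TRANSPORTATION COST-INFORMATION INEQUALITIES

Claude

*Autonomous unpublished manuscript*

Djellout, Guillin and Wu proved that a probability measure $\mu$ satisfies $T_1(C)$ for some $C$ as soon as $M=\iint e^{\delta d^2}d\mu\,d\mu$ is finite. We determine the best $C$ for every value of $M$, and the extremal measures when $M>3$. The same constant works for any symmetric lower semicontinuous cost vanishing on the diagonal, with no triangle inequality. The underlying result is that the optimal bound on the transportation cost, given $M$ and the entropy, is the one found on two-point spaces. We also obtain the sharp weighted Pinsker inequality, and an application to random dynamical systems.

**1. Introduction and questions.** Let $E$ be a Polish space. By a *cost* we mean a symmetric lower semicontinuous function $c:E\times E\to[0,+\infty]$ with $c(x,x)=0$ for all $x$. For probability measures $\nu,\mu$ on $E$, put

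$$\mathcal T_c(\nu,\mu)=\inf\iint c(x,y)\,d\pi(x,y),$$

where $\pi$ runs over the couplings of $(\nu,\mu)$. If $d$ is a lower semicontinuous metric and $p\ge1$, then $W_p=(\mathcal T_{d^p})^{1/p}$ is the Wasserstein distance. The relative entropy $H(\nu/\mu)$ equals $\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise. We write $\mu\in T_1(C)$ when

$$W_1(\nu,\mu)\le\sqrt{2CH(\nu/\mu)}$$

for all $\nu$ of finite entropy. By the theorem of Bobkov and Götze [3], this holds if and only if every 1-Lipschitz function $F$ is integrable and satisfies

$$\int e^{\lambda(F-\int F d\mu)}\,d\mu\le e^{C\lambda^2/2}\qquad\forall\lambda\in\mathbb R.\tag{1.1}$$

Our starting point is the following criterion.

THEOREM 1.1 (Djellout, Guillin and Wu [6], Theorem 2.3). *The measure $\mu$ satisfies $T_1(C)$ for some $C$ if and only if, for some $\delta>0$,*

$$M:=\iint e^{\delta d^2(x,y)}\,d\mu(x)\,d\mu(y)<+\infty.\tag{1.2}$$

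*One may then take $C=\frac2\delta\sup_{k\ge1}\big(M/\binom{2k}{k}\big)^{1/k}$.*

Since $\binom{2k}k\ge2^k$, this constant equals $M/\delta$. Bolley and Villani [5] made the dependence on $M$ logarithmic. They proved the weighted Pinsker inequality

$$\Big(\int\varphi\,d|\nu-\mu|\Big)^2\le2\Big(1+\log\int e^{\varphi^2}d\mu\Big)H(\nu/\mu)\qquad(\varphi\ge0).\tag{1.3}$$

With $\varphi=\sqrt\delta\,d(x_0,\cdot)$ and a suitable $x_0$, it gives $C=(1+\log M)/\delta$.

Recently, Leskelä and Zhukov [10] showed that a centered random variable with $\mathbb Ee^{X^2}\le2$ satisfies $\mathbb Ee^{\lambda X}\le e^{\lambda^2(\log2)/2}$, and that $\log 2$ is optimal there. Together with (1.1) and Jensen's inequality, this yields $C=\log(M\vee2)/\delta$. We know of no better estimate in terms of $M$.

QUESTION 1. What is the best constant in Theorem 1.1, and which measures attain it?

The criterion was extended to other costs and other functions of the entropy in [5], by Gozlan [7] and by Gozlan and Léonard [8]. For costs such as $d^p$, the proofs in [5, 7] dominate $c(x,y)$ by a sum $\chi(x)+\chi(y)$, using the triangle inequality. Yet (1.2) makes sense for every cost.

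QUESTION 2. Is the metric structure needed? For a general cost, what is the best bound on $\mathcal T_c(\nu,\mu)$, given the double integral and the entropy?

Inequality (1.3) is also used for its own sake; see [2] for recent versions with Rényi divergences. For $\varphi\equiv1$ it misses Pinsker's inequality by a factor 2.

QUESTION 3. What is the best constant in (1.3)?

Section 2 answers Question 2. We reduce an arbitrary cost to the real line in Section 2.1, and the real line to two points in Section 2.2. The second step ends with a sign count that we borrow from [10]. There the constraints are linear in $\mu$, and one can pass to extreme points. Here the constraint (1.2) is quadratic, and a different variational argument is needed.

Section 3 contains the main result, Theorem 3.1, which answers Question 1. The best constant is $\Phi(M)/\delta$, where

$$\Phi(M):=\sup_{t\ge0}\frac{\log\big(1+2(M-1)\cosh^2t\big)}{4\,t\coth t}\tag{1.4}$$

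and $t\coth t=1$ at $t=0$. It equals $1/(2\delta)$ for $1<M\le3$, and $\log(2M-1)/(4\delta)$ for $M\ge M_*=8.9005\ldots$.

Section 4 answers Question 3. In particular, with $N=\int e^{\varphi^2}d\mu$, the factor $1+\log N$ may be replaced by $\max(1,\log N)$, which is optimal for $N\ge e$. Section 5 treats random dynamical systems.

**2. Reduction to two-point spaces.** We shall use the Kantorovich duality ([12], Theorem 1.3):

$$\mathcal T_c(\nu,\mu)=\sup\Big\{\int f\,d\nu-\int g\,d\mu\Big\},\tag{2.1}$$

where $f,g$ are bounded and continuous, and $f(x)-g(y)\le c(x,y)$ for all $x,y$.

2.1. *From a cost to the real line.* For a metric, one may take $f=g$ in (2.1). For a general cost one may not, and the next lemma provides a substitute.

LEMMA 2.1. *Let $f,g$ be as in (2.1). There is a bounded measurable function $F$ such that $F\ge f$, $\int F\,d\mu=\int g\,d\mu$ and*

$$\iint\phi(|F(x)-F(y)|)\,d\mu(x)\,d\mu(y)\le\iint\phi(c(x,y))\,d\mu(x)\,d\mu(y)$$

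*for every convex function $\phi:\mathbb R_+\to\mathbb R_+$ with $\phi(0)=0$.*

PROOF. Since $c(x,x)=0$, we have $f\le g$. The function $b\mapsto\int f\vee b\,d\mu$ is continuous, equals $\int f\,d\mu$ for $b\le\inf f$, and tends to $+\infty$. So we can choose $b$ such that $F:=f\vee b$ has the same $\mu$-mean as $g$. We claim that

$$\int(s-F)_+\,d\mu\le\int(s-g)_+\,d\mu\qquad\forall s\in\mathbb R.\tag{2.2}$$

For $s\le b$ the left side vanishes. For $s>b$ we have $(F-s)_+=(f-s)_+\le(g-s)_+$. Then (2.2) follows from the identity $(s-u)_+=(u-s)_++s-u$ and the equality of the means.

Extend $\phi$ by $0$ on $\mathbb R_-$. Then $\phi(u)=\int_{[0,\infty)}(u-r)_+\,\rho(dr)$ for a positive measure $\rho$, so (2.2) gives

$$\int\phi(s-F)\,d\mu\le\int\phi(s-g)\,d\mu\qquad\forall s\in\mathbb R.$$

Moreover $\phi(F(x)-F(y))=\phi(f(x)-F(y))$, because both sides vanish when $f(x)<b$. Integrating against $\mu\otimes\mu$, we get

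$$\begin{aligned}\iint\phi(|F(x)-F(y)|)&=2\iint\phi(f(x)-F(y))\le2\iint\phi(f(x)-g(y))\\&=\iint\big[\phi(f(x)-g(y))+\phi(f(y)-g(x))\big].\end{aligned}$$

The two arguments in the last line have a nonpositive sum, so at most one of them is positive. Each is at most $c(x,y)$, by symmetry of $c$. Hence the bracket is at most $\phi(c(x,y))$. □

2.2. *From the real line to two points.* Call $\psi\in C^2(\mathbb R)$ *admissible* if it is even, $\psi(0)=0$, $\psi''>0$ and $\log\psi''$ is strictly convex. Such a function is an increasing bijection of $\mathbb R_+$. Our main example is $\psi(t)=e^{t^2}-1$, for which

$$(\log\psi'')''(t)=\frac{6+8t^4}{(1+2t^2)^2}\ge\frac32.\tag{2.3}$$

Another is $\cosh t-1$. For measures on the line, write $\Delta(\mu,\nu)=\int x\,d\nu-\int x\,d\mu$.

LEMMA 2.2. *Let $\psi$ be admissible, and let $J$ be either of the functionals*

$$J(\mu)=\iint\psi(x-y)\,d\mu(x)\,d\mu(y),\qquad J(\mu)=\int\psi\,d\mu.$$

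*Let $\mu_0,\nu_0$ be probability measures on a compact interval $I$, with $h:=H(\nu_0/\mu_0)<+\infty$ and $w:=\Delta(\mu_0,\nu_0)>0$. Then there are probability measures $\nu\ll\mu$ on $I$ such that $\mu$ is supported by exactly two points and*

$$J(\mu)\le J(\mu_0),\qquad H(\nu/\mu)\le h,\qquad\Delta(\mu,\nu)\ge w.$$

PROOF. *Step* 1. Let $\mathcal K$ be the set of pairs $(\mu',\nu')$ of probability measures on $I$ with $H(\nu'/\mu')\le h$ and $\Delta(\mu',\nu')\ge w$. The entropy is jointly convex and weakly lower semicontinuous, so $\mathcal K$ is nonempty, convex and compact. Let $(\mu,\nu)$ minimize the continuous function $J(\mu')$ on $\mathcal K$. Since $\nu\ll\mu$ and $\nu\ne\mu$, the measure $\mu$ is not a Dirac mass. It remains to show that it is carried by at most two points.

Put $U(x)=2\int\psi(x-y)\,d\mu(y)$ for the first functional, and $U=\psi$ for the second. Differentiating $J$ along segments of $\mathcal K$ gives

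$$\int U\,d\mu'\ge\int U\,d\mu\qquad\forall(\mu',\nu')\in\mathcal K.\tag{2.4}$$

For all real $\lambda$ and $y$, the function $x\mapsto e^{-\lambda x}\psi''(x-y)$ is strictly log-convex, hence strictly convex. So $U''>0$, and

$$x\mapsto e^{-\lambda x}U''(x)\quad\text{is strictly convex for every }\lambda.\tag{2.5}$$

*Step* 2. Consider the points $(s_1,s_2,s_3)\in\mathbb R^3$ such that, for some pair $(\mu',\nu')$,

$$s_1>\int U\,d(\mu'-\mu),\qquad s_2>H(\nu'/\mu')-h,\qquad s_3>w-\Delta(\mu',\nu').$$

They form a nonempty open convex set, stable under increasing the coordinates. By (2.4) it does not contain $0$. Separating it from $0$, we find $\alpha,\beta,\lambda\ge0$, not all zero, such that

$$L(\mu',\nu'):=\alpha\int U\,d(\mu'-\mu)+\beta\big(H(\nu'/\mu')-h\big)+\lambda\big(w-\Delta(\mu',\nu')\big)\ge0$$

for all pairs of finite entropy. As $L(\mu,\nu)\le0$, the pair $(\mu,\nu)$ minimizes $L$.

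Suppose that $\beta=0$. Any pair $(\mu',\nu')$ is the limit of the pairs $((1-\varepsilon)\mu'+\varepsilon\nu',\nu')$, which have finite entropy. So $(\mu,\nu)$ minimizes $L$ over all pairs, and $\mu$ minimizes $\int(\alpha U(x)+\lambda x)\,d\mu'$. The integrand is strictly convex or strictly increasing, so $\mu$ is a Dirac mass, which is excluded.

We may therefore take $\beta=1$. Also $\lambda>0$, since otherwise $L(\mu,\mu)<L(\mu,\nu)$.

*Step* 3. Minimize $L$ first in $\nu'$. By the Gibbs variational principle, $\mu$ minimizes

$$\mu'\mapsto\int(\alpha U(x)+\lambda x)\,d\mu'-\log\int e^{\lambda x}\,d\mu'.$$

Put $Z=\int e^{\lambda x}d\mu$ and

$$G(x)=\alpha U(x)+\lambda x-e^{\lambda x}/Z.$$

Differentiating along $(1-s)\mu+s\delta_x$ at $s=0$ gives $G(x)\ge\int G\,d\mu$ for all $x\in I$. Hence $\mu$ is carried by the minimum points of $G$ on $I$.

Suppose there are three such points $x_1<x_2<x_3$. Then $G''(x_2)\ge0$. The function $G$ cannot be strictly convex between two of its minimum points, so there are $y_1\in(x_1,x_2)$ and $y_2\in(x_2,x_3)$ with $G''(y_1)\le0$ and $G''(y_2)\le0$. But

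$$e^{-\lambda x}G''(x)=\alpha e^{-\lambda x}U''(x)-\lambda^2/Z$$

is a negative constant if $\alpha=0$, and is strictly convex by (2.5) if $\alpha>0$. In both cases $G''(x_2)<0$, a contradiction. □

2.3. *The optimal bound for a general cost.* Denote by

$$\mathrm{kl}(\eta/\theta)=\eta\log\frac\eta\theta+(1-\eta)\log\frac{1-\eta}{1-\theta}$$

the relative entropy of two Bernoulli laws. For $J,h\ge0$, define

$$\Gamma_\psi(J,h)=\sup\Big\{(\eta-\theta)\,\psi^{-1}\Big(\frac J{2\theta(1-\theta)}\Big);\ 0<\theta<1,\ \theta\le\eta\le1,\ \mathrm{kl}(\eta/\theta)\le h\Big\}.$$

THEOREM 2.3. *Let $\psi$ be admissible and let $c$ be a cost. If $\iint\psi(c)\,d\mu\,d\mu\le J<+\infty$ and $H(\nu/\mu)\le h<+\infty$, then*

$$\mathcal T_c(\nu,\mu)\le\Gamma_\psi(J,h).$$

*For every $(J,h)$ this bound is the best possible, even for $E=\mathbb R$ and $c(x,y)=|x-y|$.*

PROOF. Take $f,g$ as in (2.1), and $F$ as in Lemma 2.1. Let $\mu_0,\nu_0$ be the images of $\mu,\nu$ under $F$. They are carried by a compact interval, and

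$$\int f\,d\nu-\int g\,d\mu\le\Delta(\mu_0,\nu_0),\qquad\iint\psi(x-y)\,d\mu_0\,d\mu_0\le J,\qquad H(\nu_0/\mu_0)\le h.$$

We must show that $\Delta(\mu_0,\nu_0)\le\Gamma_\psi(J,h)$, and may assume that $\Delta(\mu_0,\nu_0)>0$. Lemma 2.2 provides two measures carried by two points at some distance $a$. Let $\theta<\eta$ be their masses at the upper point. Then

$$\Delta(\mu_0,\nu_0)\le a(\eta-\theta),\qquad2\theta(1-\theta)\psi(a)\le J,\qquad\mathrm{kl}(\eta/\theta)\le h,$$

which proves the bound.

Conversely, each term in the supremum defining $\Gamma_\psi$ is the $W_1$ distance between $(1-\eta)\delta_0+\eta\delta_a$ and $(1-\theta)\delta_0+\theta\delta_a$, where $2\theta(1-\theta)\psi(a)=J$. These measures satisfy the hypotheses. □

REMARK 2.4. With $\psi(t)=e^{t^2}-1$ and $c=\sqrt\delta\,d$, we obtain the optimal bound on $W_1$ in terms of $M$ and the entropy. With $\psi(t)=\cosh t-1$ and $c=\delta d^2$, we obtain the optimal bound on $W_2$ in terms of $\iint\cosh(\delta d^2)\,d\mu\,d\mu$, which is finite exactly when $M$ is. The optimal bound on $W_p$, $1<p\le2$, in terms of $M$ itself is left open, because $e^{|t|^{2/p}}-1$ is not admissible.

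**3. The best constant under a Gaussian tail.**

3.1. *The two-point space.* For $0<\theta<1$, let

$$K(\theta)=\frac{1-2\theta}{2\log((1-\theta)/\theta)},\qquad K(1/2)=\frac14.$$

It is known ([9, 11]; see also [4]) that

$$(\eta-\theta)^2\le2K(\theta)\,\mathrm{kl}(\eta/\theta)\qquad\forall\eta\in[0,1].\tag{3.1}$$

Equality holds at $\eta=1-\theta$, and asymptotically as $\eta\to1/2$ when $\theta=1/2$. So a measure with masses $\theta$ and $1-\theta$ at distance $a$ has best $T_1$ constant $a^2K(\theta)$.

We have $K(\theta)=K(1-\theta)$. For $t\ge0$, put $\theta(t)=1/(1+e^{2t})$ and $v(t)=t\coth t$. The function $v$ is strictly increasing, and at $\theta=\theta(t)$,

$$K(\theta)=\frac1{4v(t)},\qquad4\theta(1-\theta)=\frac1{\cosh^2t}.\tag{3.2}$$

By (3.1) and (3.2), every admissible $\psi$ satisfies

$$\Gamma_\psi(J,h)^2\le2h\,\sup_{t\ge0}\frac{[\psi^{-1}(2J\cosh^2t)]^2}{4v(t)}.\tag{3.3}$$

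3.2. *The sharp criterion.* Let $z_*=2.8214\ldots$ be the positive root of $z=3(1-e^{-z})$, and put $M_*=(1+e^{z_*})/2=8.9005\ldots$.

THEOREM 3.1. *Let $c$ be a cost, let $\delta>0$, and assume that $\iint e^{\delta c^2}d\mu\,d\mu\le M<+\infty$. Then, for every $\nu$ of finite entropy,*

$$\mathcal T_c(\nu,\mu)\le\sqrt{\frac{2\Phi(M)}{\delta}\,H(\nu/\mu)},\tag{3.4}$$

*with $\Phi$ given by (1.4). In particular, (1.2) implies $\mu\in T_1(\Phi(M)/\delta)$. For no $M>1$ can $\Phi(M)$ be replaced by a smaller number, even on the real line with its usual distance. Moreover:*

(a) *If $1<M\le3$, then $\Phi(M)=1/2$.*

(b) *If $M>3$, then $\Phi(M)>1/2$, and the supremum in (1.4) is attained at a single point $t_M$.*

(c) *If $M\ge M_*$, then $t_M=0$ and $\Phi(M)=\frac14\log(2M-1)$.*

(d) *If $3<M<M_*$, then $t_M$ is the only positive root of*

$$\frac{2mt\sinh^2t\cosh^2t}{(\sinh t\cosh t-t)(1+m\cosh^2t)}=\log(1+m\cosh^2t),\qquad m=2(M-1).$$

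PROOF. *Step* 1. Replacing $c$ by $\sqrt\delta\,c$, we may take $\delta=1$. Apply Theorem 2.3 with $\psi(t)=e^{t^2}-1$ and $J=M-1$. The supremum in (3.3) is then $\Phi(M)$, and (3.4) follows.

For the optimality, fix $t\ge0$. Put masses $\theta(t)$ and $1-\theta(t)$ at distance $a$, where $a^2=\log(1+2(M-1)\cosh^2t)$. By (3.2), the double integral equals $M$, and the best $T_1$ constant is the ratio in (1.4).

*Step* 2. Put $m=2(M-1)$ and $A(t)=\log(1+m\cosh^2t)$, so that $4\Phi(M)=\sup A/v$. We show that $B:=A'/v'$ is strictly decreasing on $(0,\infty)$ when $m\ge4$. Since $v'=(\sinh t\cosh t-t)/\sinh^2t$,

$$B(t)=\frac{2m\sinh^3t\cosh t}{(\sinh t\cosh t-t)(1+m\cosh^2t)}=R(2t)\Big(4+\frac{m-4}{1+m\cosh^2t}\Big),$$

where

$$R(u)=\frac{(\cosh u-1)\sinh u}{(\sinh u-u)(3+2\cosh u)}=\frac{\sum a_nu^n/n!}{\sum b_nu^n/n!}.$$

Here $n$ runs over the odd integers $\ge3$, with $a_n=2^{n-1}-1$ and $b_n=2^n+3-2n$. The ratios

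$$\frac{b_n}{a_n}=2-\frac{2n-5}{2^{n-1}-1}$$

are nondecreasing and not constant. Indeed, the last fraction equals $1/3$ for $n=3$ and $n=5$. Each later step multiplies its numerator by at most $9/5$, and its denominator by more than $4$.

Hence $R$ is strictly decreasing, by the classical rule of [1]: the derivative of $1/R$ has the sign of

$$\sum_{j<n}(n-j)(b_na_j-b_ja_n)\frac{u^{n+j}}{n!\,j!}>0.$$

The second factor of $B$ is positive and nonincreasing for $m\ge4$, which proves the claim.

*Step* 3. Still for $m\ge4$, put $\Theta=vB-A$. Then

$$(A/v)'=v'\Theta/v^2,\qquad\Theta'=vB'.$$

So $\Theta$ is strictly decreasing, and it has the sign of $(A/v)'$. Since $R(0+)=3/5$,

$$\Theta(0+)=\frac{3m}{1+m}-\log(1+m).$$

As $t\to\infty$, we have $B=2+O(te^{-2t})$, $v=t+o(1)$ and $A=2t+\log(m/4)+o(1)$. Hence $\Theta(\infty)=-\log(m/4)$. Note also that $A/v\to2$ for every $m>0$.

If $m=4$, then $\Theta>0$, so $A/v$ increases to $2$ and $\Phi(3)=1/2$. If $0<m<4$, the ratio $A/v$ is smaller and has the same limit. This proves (a).

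If $m>4$, then $\Theta$ is eventually negative. So $A/v$ has a single maximum point $t_M$, after which it decreases to $2$. This proves (b).

Finally, $t_M=0$ if and only if $\Theta(0+)\le0$. With $z=\log(1+m)=\log(2M-1)$, this condition reads $z\ge3(1-e^{-z})$, that is, $M\ge M_*$. Otherwise $t_M$ is the only zero of $\Theta$. This proves (c) and (d). □

REMARK 3.2. Since $\Phi$ is nondecreasing,

$$\Phi(M)\le\tfrac14\max\{z_*,\log(2M-1)\}.$$

With (a), this shows that $\Phi(M)<\log(M\vee2)$ for all $M$. The ratio of the two tends to $1/4$ as $M\to\infty$. The values of $\delta C$ compare as follows.

| $M$ | [6] | from [5] | from [10] | $\Phi(M)$ |
|---|---|---|---|---|
| 2 | 2 | 1.693 | 0.693 | 0.5 |
| 3 | 3 | 2.099 | 1.099 | 0.5 |
| 10 | 10 | 3.303 | 2.303 | 0.736 |
| 100 | 100 | 5.605 | 4.605 | 1.323 |

REMARK 3.3. The metric space in [6] need not be Polish. In that generality, apply Theorem 3.1 on $\mathbb R$ to the law of a measurable 1-Lipschitz function. This gives (1.1) with $C=\Phi(M)/\delta$.

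Taking $c=d^p$ gives the sharp result for every order. Optimality follows from the same two-point measures.

COROLLARY 3.4. *Let $p\ge1$. If $\iint e^{\delta d^{2p}}d\mu\,d\mu\le M$, then*

$$W_p(\nu,\mu)^{2p}\le\frac{2\Phi(M)}\delta\,H(\nu/\mu)$$

*for every $\nu$ of finite entropy, and the constant is optimal for all $p$ and $M$.*

REMARK 3.5. Theorem 3.1 covers costs that no weighted Pinsker inequality can reach. Let $\mu$ be the Lebesgue measure on $[0,1]$, and let $c(x,y)=\sqrt{\log(1/|x-y|)}$ off the diagonal. The double integral is finite for $\delta<1$. However, $c$ is unbounded on $D\times D$ for every infinite set $D$. So no almost everywhere finite $\chi$ satisfies $c(x,y)\le\chi(x)+\chi(y)$.

3.3. *Cases of equality.* In this subsection $d$ is a complete metric defining the topology of $E$, and $\delta=1$. We write $C(\mu)$ for the best $T_1$ constant of $\mu$.

PROPOSITION 3.6. *Assume that $M=\iint e^{d^2}d\mu\,d\mu\in(3,+\infty)$, and put $\theta_M=\theta(t_M)$. Then $C(\mu)=\Phi(M)$ if and only if $\mu$ is carried by two points, with masses $\theta_M$ and $1-\theta_M$.*

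PROOF. The "if" part was seen in Step 1 above. Assume that $C(\mu)=\Phi(M)$, and let $\psi(t)=e^{t^2}-1$. Take an even function $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$, and put $Q=\iint\chi(d)\,d\mu\,d\mu$. By (2.3), $\psi_\varepsilon=\psi+\varepsilon\chi$ is admissible for $|\varepsilon|$ small. Define $a_\varepsilon(t)>0$ by

$$\psi_\varepsilon(a_\varepsilon(t))=2(M-1+\varepsilon Q)\cosh^2t.\tag{3.5}$$

Theorem 2.3 and (3.3), applied to $\psi_\varepsilon$, give

$$\sup_{t\ge0}\frac{a_\varepsilon(t)^2}{4v(t)}\ge C(\mu)=\Phi(M)>\frac12.$$

The ratio tends to $1/2$ as $t\to\infty$, uniformly in small $\varepsilon$. So the supremum is attained at a point $\tau_\varepsilon$ of a fixed compact set. As $\varepsilon\to0$, we have $a_\varepsilon\to a_0$ locally uniformly. Every limit point of $\tau_\varepsilon$ therefore maximizes $a_0^2/v$, and $\tau_\varepsilon\to t_M$ by Theorem 3.1(b).

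By the definition of $\Phi$,

$$a_\varepsilon(\tau_\varepsilon)^2\ge4v(\tau_\varepsilon)\Phi(M)\ge a_0(\tau_\varepsilon)^2,$$

so that $\psi(a_\varepsilon(\tau_\varepsilon))\ge2(M-1)\cosh^2\tau_\varepsilon$. Subtracting this from (3.5), we obtain

$$\varepsilon\chi(a_\varepsilon(\tau_\varepsilon))\le2\varepsilon Q\cosh^2\tau_\varepsilon.$$

Divide by $\varepsilon$, and let $\varepsilon\to0$ from both sides. With $a=a_0(t_M)$, we find $Q=2\theta_M(1-\theta_M)\chi(a)$.

Since $\chi$ is arbitrary, $d$ equals $a$ with $\mu\otimes\mu$-probability $2\theta_M(1-\theta_M)$, and equals $0$ otherwise. By continuity, distinct points of the support of $\mu$ are at distance $a$. So the support is countable and consists of atoms.

For $\nu\ll\mu$ we then have $W_1(\nu,\mu)=a\max_D(\nu(D)-\mu(D))$, while $H(\nu/\mu)\ge\mathrm{kl}(\nu(D)/\mu(D))$ whenever $0<\mu(D)<1$. As in [11], (3.1) gives

$$C(\mu)\le a^2\sup_{0<\mu(D)<1}K(\mu(D)).$$

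Suppose that $\mu$ has three atoms, each of mass at least $\kappa>0$. For any set $D$, two of them lie both in $D$ or both outside $D$. Hence

$$2\mu(D)(1-\mu(D))\le2\theta_M(1-\theta_M)-2\kappa^2.$$

By (3.2), $K(\theta)$ is a strictly increasing function of $\theta(1-\theta)$. Thus $C(\mu)<a^2K(\theta_M)=\Phi(M)$, a contradiction. So there are two atoms, and their masses have product $\theta_M(1-\theta_M)$. □

REMARK 3.7. The situation is different for $M\le3$. Let $\rho$ have density proportional to $e^{-x^2}/(1+x^2)$ on $\mathbb R_+$, and let $\mu=(1-\varepsilon)\delta_0+\varepsilon\rho$. Then $M\le(\int e^{x^2}d\mu)^2\le3$ for small $\varepsilon$. On the other hand, $T_1(C)$ forces $\int e^{\kappa x^2}d\mu<+\infty$ for $\kappa<1/(2C)$; see [6], Section 1. Hence $C(\mu)=1/2$, and $\mu$ is extremal.

**4. Application: the sharp weighted Pinsker inequality.** We now use the second functional of Lemma 2.2. For $N>1$, put

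$$\Psi(N)=\sup\big\{(x_1-x_2)^2K(\theta);\ x_1,x_2\in\mathbb R,\ 0<\theta<1,\ \theta e^{x_1^2}+(1-\theta)e^{x_2^2}\le N\big\}.$$

THEOREM 4.1. *On any measurable space, let $\varphi\ge0$ be measurable with $\int e^{\varphi^2}d\mu\le N$, where $1<N<+\infty$. Then*

$$\Big(\int\varphi\,d|\nu-\mu|\Big)^2\le2\Psi(N)\,H(\nu/\mu),\tag{4.1}$$

*and $\Psi(N)$ is the best constant for every $N$. Moreover, $\Psi(N)=\log N$ for $N\ge e$, and $\log N<\Psi(N)\le1$ for $1<N<e$.*

PROOF. *Step* 1. We may assume that the entropy is finite and, by monotone convergence, that $\varphi$ is bounded. Put $F=\varphi\,\mathrm{sign}(d\nu/d\mu-1)$, so that $\int\varphi\,d|\nu-\mu|=\int F\,d(\nu-\mu)$. If this is positive, apply Lemma 2.2 to the images of $\mu,\nu$ under $F$, with $J=\int(e^{x^2}-1)\,d\mu$. Together with (3.1), this gives (4.1).

Conversely, take $E=\{x_1,x_2\}$ and $\varphi(x)=|x|$. Then $\int\varphi\,d|\nu-\mu|\ge W_1(\nu,\mu)$, so the constant cannot be lowered.

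*Step* 2. Up to reflection, a two-point law has the form

$$\sigma=\theta(t)\delta_{w+s}+(1-\theta(t))\delta_{w-s},\qquad s>0,\ t\ge0.$$

Its best $T_1$ constant is $\ell=s^2/v$, where $v=v(t)$. We have $\int e^{x^2}d\sigma=e^{s^2+w^2}\cosh(t-2sw)/\cosh t$. With $y=t-2sw$, this becomes

$$\log\int e^{x^2}d\sigma=\ell v+\frac{(t-y)^2}{4\ell v}+\log\cosh y-\log\cosh t.\tag{4.2}$$

We claim that (4.2) is at least $1$ when $\ell=1$. Its minimum in $y$ is attained in $[0,t]$. On that interval $\tanh y\ge y/v$ by concavity, so $\log\cosh y\ge y^2/(2v)$. Since

$$\frac{(t-y)^2}{4v}+\frac{y^2}{2v}\ge\frac{t^2}{6v},$$

the expression (4.2) is at least

$$P(t):=t\coth t+\tfrac16\,t\tanh t-\log\cosh t.$$

Now $P(0)=1$ and, with $u=2t$,

$$\begin{aligned}48\sinh^2t\cosh^2t\;P'(t)&=\sinh2u+22\sinh u-10u\cosh u-14u\\&=\sum_{n\ge5,\ n\text{ odd}}(2^n+22-10n)\frac{u^n}{n!}\ge0.\end{aligned}$$

This proves the claim.

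If $\ell\ge1$, apply the claim to the image of $\sigma$ under $x\mapsto x/\sqrt\ell$. We get $\int e^{x^2/\ell}d\sigma\ge e$, and then $\int e^{x^2}d\sigma\ge e^\ell$ by Jensen's inequality. Thus $\Psi(N)\le\max(1,\log N)$. The symmetric law on $\pm\sqrt{\log N}$ shows that $\Psi(N)\ge\log N$.

*Step* 3. Let $\ell=\log N\in(0,1)$, and take $y=t/(1+2\ell)$ in (4.2). As $t\to0$,

$$\log\int e^{x^2}d\sigma=\ell+\ell\Big(\frac13-\frac1{1+2\ell}\Big)t^2+O(t^4),$$

which is smaller than $\ell$ for small $t>0$. A slight dilation of $\sigma$ still satisfies the constraint and has a constant larger than $\ell$. Hence $\Psi(N)>\log N$. □

Recall that $W_p(\nu,\mu)^p\le2^{p-1}\int d(x_0,\cdot)^p\,d|\nu-\mu|$ on a Polish metric space ([12], Proposition 7.10). We deduce the sharp form of the one-point criterion of [5].

COROLLARY 4.2. *Let $p\ge1$ and $N>1$. If $\int e^{\delta d(x_0,x)^{2p}}d\mu(x)\le N$, then*

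$$W_p(\nu,\mu)^{2p}\le\frac{2^{2p-1}\Psi(N)}{\delta}\,H(\nu/\mu).$$

*The constant is optimal for every $p$ when $N\ge e$, and for every $N$ when $p=1$.*

PROOF. Apply (4.1) with $\varphi=\sqrt\delta\,d(x_0,\cdot)^p$. For the optimality, take $E=\mathbb R$ and $x_0=0$. When $N\ge e$, use $\mu=\frac12(\delta_{-s}+\delta_s)$ with $\delta s^{2p}=\log N$, and let $\nu$ tend to $\mu$. When $p=1$, use the laws in the definition of $\Psi$, rescaled by $\delta^{-1/2}$. □

REMARK 4.3. By (1.1), any real random variable with $\mathbb Ee^{X^2}\le e$, centered or not, satisfies $\mathbb Ee^{\lambda(X-\mathbb EX)}\le e^{\lambda^2/2}$. This contains Hoeffding's lemma, which is the case $|X|\le1$. At the level $N=2$ of [10], the centering assumption cannot be dropped, since $\Psi(2)>\log2$.

**5. Application: $T_1(C)$ for random dynamical systems.** On a Polish metric space $(E,d)$, consider

$$X_0(x)=x,\qquad X_{n+1}(x)=F(X_n(x),\xi_{n+1}),$$

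where $F$ is measurable and the $\xi_n$ are i.i.d. Let $\mathbb P_x^n$ be the law of $(X_k(x))_{1\le k\le n}$, and equip $E^n$ with the metric $\sum_kd(x_k,y_k)$. Assume that for all $x,y\in E$,

$$\mathbb E\,e^{\delta d(F(x,\xi_1),F(x,\xi_2))^2}\le M,\qquad\sum_{n\ge1}\mathbb E\,d(X_n(x),X_n(y))\le S\,d(x,y).\tag{5.1}$$

Proposition 3.1 of [6] gives a $T_1$ inequality for $\mathbb P^n_x$ with a constant linear in $n$. We can now identify the best slope.

PROPOSITION 5.1. *Under (5.1), $\mathbb P_x^n\in T_1(n\Lambda)$ for all $n$ and $x$, where*

$$\Lambda=\frac{(1+S)^2\,\Phi(M)}{\delta}.$$

*For all $M>1$, $S\ge0$ and $\delta>0$, no smaller $\Lambda$ has this property for every system satisfying (5.1).*

PROOF. Theorem 2.11 of [6], as applied in Proposition 3.1 there, states the following. If all transition laws satisfy $T_1(C)$ and the second condition in (5.1) holds, then $\mathbb P_x^n\in T_1(nC(1+S)^2)$. By our Theorem 3.1, we may take $C=\Phi(M)/\delta$.

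For the optimality, let $E=\mathbb R$ and $F(x,w)=rx+w$, with $r=S/(1+S)$. Let $\xi_1$ be any centered real variable with $\mathbb Ee^{\delta(\xi_1-\xi_2)^2}\le M$. Then (5.1) holds, and

$$\sum_{k=1}^nX_k(0)=\sum_{j=1}^nb_j\,\xi_{n+1-j},\qquad b_j=\frac{1-r^j}{1-r}\longrightarrow1+S.$$

If $\mathbb P_0^n\in T_1(n\Lambda')$ for all $n$, then (1.1) gives

$$\frac1n\sum_{j=1}^n\log\mathbb Ee^{\lambda b_j\xi_1}\le\frac{\Lambda'\lambda^2}2\qquad\forall\lambda\in\mathbb R.$$

Let $n\to\infty$, and apply the same argument to any two-point choice of $\xi_1$. For such a law, the optimal constant in this Laplace bound is its best $T_1$ constant, which is therefore at most $\Lambda'/(1+S)^2$. The two-point laws of Theorem 3.1 then give $\Lambda'\ge(1+S)^2\Phi(M)/\delta$. □
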